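\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cs}{\mathbb C^\star}
\newcommand{\cN}{\mathcal N}
\newcommand{\sB}{\mathscr B}
\newcommand{\sO}{\mathscr O}
\newcommand{\sym}{\mathfrak S}
\newcommand{\uA}{\underline A}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\ind}{ind}
\newcommand{\uind}{\underline{\ind}}

\begin{document}

\title[A short proof of the Esterov--Lang theorem]{A short proof of the
Esterov--Lang theorem on the roots of polynomials with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vp(x)$ be a polynomial whose coefficients are Laurent polynomials in
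$y_1,\ldots,y_k$, generic among the polynomials in $x$ and $y$ with a given
support. Esterov and Lang determined its Galois group over
$\C(y_1,\ldots,y_k)$ and, more finely, its braid monodromy group. We give a
short proof of both results in their full generality. Letting the coefficients
of $\vp$ vary shows that the braid monodromy group is normalised by a rotation,
so that it suffices to exhibit one half twist. The inequality of arithmetic and
geometric means provides it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Take a Laurent polynomial
\[
\vp(x,y)=\sum_{a\in A}\vp_a\,x^{a_0}y_1^{a_1}\cdots y_k^{a_k}
=c_0(y)+c_1(y)x+\cdots+c_N(y)x^N
\]
with finite support $A\subset\Z^{k+1}$, and regard it as a polynomial in $x$
depending on the parameter $y\in T:=(\Cs)^k$. Here $A$ has been shifted so that
its projection $\uA$ to the first axis has least element $0$, and $N\geqslant1$
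is the largest element of $\uA$. Let $\sB\subset T$ be the set of $y$ for which
$\vp(\cdot,y)$ does not have $N$ distinct roots in $\Cs$. Choose
$y_0\in T\setminus\sB$ and let $\cN$ be the set of roots of $\vp(\cdot,y_0)$.
Loops in $T\setminus\sB$ permute $\cN$. The resulting subgroup $G_\vp$ of the
symmetric group $\sym_\cN$ is the Galois group of $\vp$ over $\C(y)$, see
\cite{Ha}.

The case where the nonzero $c_j$ are independent variables was settled by
Dvornicich and Zannier, and by topological means in \cite{EL1}; the history is
told in \cite[Section 1.1]{EL2}. Esterov and Lang \cite{EL2} then found $G_\vp$
for generic $\vp$ with arbitrary support. The purpose of this text is to give a
short proof of their result.

The answer involves two integers. The first is $d:=\gcd(\uA)$. The group $U_d$
of $d$-th roots of unity acts freely on $\cN$. Let $\sym_{\cN,d}$ be the group
of permutations commuting with this action. If $E\subset\cN$ is a set of
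representatives of the orbits, then
\[
\uind:\sym_{\cN,d}\longrightarrow U_d,\qquad
\sigma\longmapsto\prod_{x\in E}\frac{\sigma(x)}{x}
\]
is a homomorphism that does not depend on $E$.

To define the second integer, call $A$ \textit{sharp} if it has only one point
$u$ with $u_0=0$ and only one point $v$ with $v_0=N$. Put
$\vt:=\gcd(u_1-v_1,\ldots,u_k-v_k)$ in that case, where $\gcd(0,\ldots,0)=0$,
and put $\vt:=1$ otherwise.

\begin{theorem}[{\cite[Theorem 1.1]{EL2}}]\label{thm:galois}
Suppose that no affine line contains $A$. For all $\vp$ in a nonempty
Zariski-open subset $\sO\subset(\Cs)^A$, we have
\[
G_\vp=\uind^{-1}\big(\langle e^{2\pi i\vt/d}\rangle\big).
\]
\end{theorem}

\begin{remark}
The map $\uind$ is onto, as one sees by rotating a single orbit. So $G_\vp$ has
index $\gcd(d,\vt)$ in $\sym_{\cN,d}$, which gives the three cases listed in
\cite{EL2}. The group $G_\vp$ is $\sym_\cN$ if $d=1$, it is $\sym_{\cN,d}$ if
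$d>1$ and $\gcd(d,\vt)=1$, and it is a proper subgroup of $\sym_{\cN,d}$
otherwise. For $d>1$, the group $\sym_{\cN,d}$ has nontrivial centre, so it
differs from $\sym_\cN$ unless $N=d=2$.
\end{remark}

Theorem \ref{thm:galois} is a consequence of a statement about braids. Let
$\mathrm C_N(\Cs)$ be the space of $N$-element subsets of $\Cs$, and let
$B^\star_\cN:=\pi_1(\mathrm C_N(\Cs),\cN)$ be its braid group. Taking roots
defines a homomorphism $\pi_1(T\setminus\sB,y_0)\to B^\star_\cN$, whose image
$B_\vp$ is the \textit{braid monodromy group} of $\vp$. The permutations
underlying the braids of $B_\vp$ form the group $G_\vp$.

Let $B^\star_{\cN,d}\subset B^\star_\cN$ consist of the braids represented by
loops of $U_d$-invariant configurations. The \textit{index} of a braid is the
winding number about $0$ of the product of its $N$ points. It defines a
homomorphism $\ind:B^\star_\cN\to\Z$.

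\begin{theorem}[{\cite[Theorem 1.3]{EL2}}]\label{thm:braid}
Suppose that no affine line contains $A$. For all $\vp$ in a nonempty
Zariski-open subset $\sO\subset(\Cs)^A$, we have
\[
B_\vp=B^\star_{\cN,d}\cap\ind^{-1}(\vt\Z).
\]
\end{theorem}

\subsection{Discussions}

\subsubsection{Earlier proofs}
The proof of Theorem \ref{thm:braid} in \cite{EL2} first reduces to $k=1$ and
$d=1$. It then treats trinomials, following their roots along the coamoeba for
a full set of generators of the fundamental group. Finally, it degenerates
$\vp$ to various trinomials and merges the resulting subgroups by a Euclidean
algorithm in the braid group \cite[Proposition 4.1]{EL1}. For $k=d=1$, Theorem
\ref{thm:galois} has a second proof in \cite{EL3}, which rests on the
irreducibility of the proper part of a symmetric space curve.

The computation in \cite{EL2} also gives access to the kernel of the braid
monodromy map, whereas we determine only the image. The same paper solves a
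second problem, on systems $p(x,y)=q(y)=0$, which we do not address.

\subsubsection{On the method}
Assume that $d=1$. The main point is that $B_\vp$ contains $\ker(\ind)$. This
kernel is generated by the conjugates of a half twist $b$ under the powers of
a rotation $\tau$. In general $\tau$ does not belong to $B_\vp$. However, it is
realised by moving the \textit{coefficients} of $\vp$, and therefore it
\textit{normalises} $B_\vp$. It remains to find $b$ in $B_\vp$. To do so, we
write down a segment of polynomials along which each root stays in its own
angular sector, until exactly two neighbours collide.

This works for all $k$ and $A$ at once. It needs no coamoebas, no separate
study of trinomials and no Euclidean algorithm, and it assumes no result of
\cite{EL1,EL2,EL3}.

\subsubsection{Origin of the ingredients}
The passage through braids, the role of the index and the reduction to $d=1$
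are taken from \cite{EL2}. The generators $b$ and $\tau$ are classical
\cite{KP}. They are also used in \cite{EL1,EL2}, where half twists are
conjugated by rotations that belong to the monodromy group itself.

It is a standard principle that the fundamental group of a generic fibre has
normal image in that of the total space, see \cite[Lemma 1.5]{No}. Barnhart,
Brysiewicz, Burr and Yahl \cite{BBBY} recently used a related transport
argument for permutation monodromy groups that contain a transposition.
Locating the roots of a trinomial in sectors goes back to Nekrassoff, see
\cite{Me}, and double roots of trinomials are related to the domination of the
middle term in \cite{TW}. At $t=1$, the polynomial \eqref{eq:psi} below is a sum
of arithmetic--geometric polynomials of the kind studied by Reznick \cite{Re}.

\section{Proofs}

We use two general facts.
\begin{itemize}
\item[(F1)] Let $Z$ be a proper closed analytic subset of a connected complex
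manifold. Any path with endpoints outside $Z$ is homotopic, with fixed
endpoints, to a path avoiding $Z$.
\item[(F2)] A morphism of smooth connected complex algebraic varieties is a
locally trivial topological fibration over some nonempty Zariski-open subset of
its target \cite[Corollaire 5.1]{Ve}.
\end{itemize}

Write $z:=(x,y)$, $z^a:=x^{a_0}y_1^{a_1}\cdots y_k^{a_k}$ and
$\one:=(1,\ldots,1)\in T$. Let $\C^A$ be the span of the monomials $z^a$,
$a\in A$, and set
\[
X:=\{(\psi,y)\in\C^A\times T:\ \psi(\cdot,y)\text{ has $N$ distinct roots in }
\Cs\}.
\]
This is a nonempty Zariski-open subset of $\C^A\times T$, so it is connected.
Denote by $X_\psi$ the fibre of the projection $X\to\C^A$ over $\psi$. Thus
$X_\vp=T\setminus\sB$. Along any loop in $X$, the roots trace a braid. A loop
is \textit{vertical} if it lies in a single fibre $X_\psi$, where $\psi$ need
not be generic and may have zero coefficients.

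\subsection{The obstruction}

\begin{lemma}\label{lem:index}
The indices of the braids of vertical loops generate the group $\vt\Z$.
\end{lemma}

\begin{proof}
Write $\psi=\sum_j c_j(y)x^j$. The product of the roots is $\pm c_0/c_N$, so
the index of a loop in $X_\psi$ is the winding number of $c_0/c_N$ along it.
Note that if $\psi=c_0+c_Nx^N$, then $X_\psi=\{y\in T: c_0c_N\neq0\}$.

If $A$ is sharp, then $c_0/c_N$ is a constant multiple of
$\prod_j y_j^{u_j-v_j}$, and all winding numbers lie in $\vt\Z$. For
$\psi=z^u+z^v$ we have $X_\psi=T$, so every element of $\vt\Z$ occurs.

If $A$ is not sharp, take $\psi=c_0+c_Nx^N$, where one of $c_0,c_N$ is a
monomial and the other is a difference of two distinct monomials. Choose a
variable $y_j$ whose exponents in these two monomials differ. As a function of
$y_j$, with the other variables equal to $1$, the difference has a simple zero
at $y_j=1$. A small circle around this zero has index $\pm1$.
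\end{proof}

\subsection{Reductions}

\begin{proposition}\label{prop:d}
It suffices to prove Theorem \ref{thm:braid} for $d=1$.
\end{proposition}

\begin{proof}
Write $\vp(x,y)=\tilde\vp(x^d,y)$. The support of $\tilde\vp$ lies on no line,
has the same integer $\vt$ as $A$, and its projection has greatest common
divisor $1$. Taking preimages under $x\mapsto x^d$ identifies
$\mathrm C_{N/d}(\Cs)$ with the space of $U_d$-invariant configurations in
$\mathrm C_N(\Cs)$, and changes the product of the points only by a constant
sign. The induced map of braid groups therefore has image $B^\star_{\cN,d}$ and
preserves the index. It sends $B_{\tilde\vp}$ onto $B_\vp$, and
$\ind^{-1}(\vt\Z)$ onto $B^\star_{\cN,d}\cap\ind^{-1}(\vt\Z)$.
\end{proof}

The second reduction frees the coefficients of $\vp$. A \textit{lasso} at
$\xi\in X$ is a loop $\eta\gamma\eta^{-1}$, where $\gamma$ is a vertical loop
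and $\eta$ is a path in $X$ from $\xi$ to the base point of $\gamma$. Let
$V_\xi$ be the group generated by the braids of the lassos at $\xi$.
Conjugating a lasso by a path gives a lasso. Hence:
\begin{itemize}
\item[$(\ast)$] the isomorphism of braid groups defined by any path in $X$ from
$\xi$ to $\xi'$ preserves the index and maps $V_\xi$ onto $V_{\xi'}$. In
particular, the braid of any loop in $X$ based at $\xi$ normalises $V_\xi$.
\end{itemize}

By (F2), we can fix a nonempty Zariski-open subset $\sO\subset(\Cs)^A$ over
which $X\to\C^A$ is a locally trivial fibration. Its fibres are nonempty,
because the image of $X$ is open and so meets the connected dense set $\sO$.

\begin{proposition}\label{prop:lasso}
For $\vp\in\sO$ and $y_0\in X_\vp$, we have $B_\vp=V_{(\vp,y_0)}$.
\end{proposition}

\begin{proof}
A loop in $X_\vp$ is a lasso, so $B_\vp\subset V_{(\vp,y_0)}$. Conversely,
consider a lasso $\eta\gamma\eta^{-1}$ at $(\vp,y_0)$ with $\gamma$ in
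$X_\psi$. Since $X$ is open and $\gamma$ is compact, we can move $\psi$
slightly, prolonging $\eta$ accordingly, without changing the homotopy class of
the lasso. We may therefore assume that $\psi\in\sO$. By (F1), we may then
assume that all of $\eta$ lies over $\sO$.

The pullback of the fibration along the projection of $\eta$ is a product
$X_\vp\times[0,1]$, and the lasso lifts to a loop in this product. Retracting
onto $X_\vp\times\{0\}$ deforms the lasso, with fixed base point, into a loop
in $X_\vp$.
\end{proof}

\subsection{A half twist}\label{sec:twist}
Throughout this subsection, we assume that $d=1$ and $N\geqslant2$.

\subsubsection{Two braids}
The $N$ rays $\{x:x^N>0\}$ cut $\Cs$ into $N$ open \textit{sectors}. Let
$D:=\{|\arg x|<2\pi/N\}$ be the union of the positive real ray and the two
sectors adjacent to it. As base configuration, take the roots of a binomial
$\alpha+\alpha'x^N$ with $\alpha,\alpha'>0$. They form a regular polygon with
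one vertex in each sector.

Let $\tau$ be the braid that rotates this polygon by $2\pi/N$. Let $b$ be the
counterclockwise half twist that exchanges, inside $D$, the two vertices lying
in $D$. We have $\ind(\tau)=1$ and $\ind(b)=0$. The following fact is
classical, see \cite{KP}; we recall its proof.

\begin{lemma}\label{lem:kernel}
The braids $\tau^jb\tau^{-j}$, $j\in\Z$, generate $\ker(\ind)$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\mathrm C_N(\Cs)$ consist of the configurations whose points
have distinct arguments. Equalising the moduli and the angular gaps retracts
$\Sigma$ onto the circle of rotated copies of the polygon, so $\tau$ generates
$\pi_1(\Sigma)$. The configurations in which exactly one pair of points shares
an argument form a connected real hypersurface $W$, and the complement of
$\Sigma\cup W$ has real codimension at least $2$.

A loop in general position is thus a product of loops that lie in $\Sigma$ or
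cross $W$ once. The braid $b$ crosses $W$ once. Sliding the crossing point
along $W$ shows that any other such loop equals $\tau^pb^{\pm1}\tau^q$ for some
$p,q\in\Z$. So $\tau$ and $b$ generate the braid group. Any word in them can be
rewritten as a product of conjugates $\tau^jb^{\pm1}\tau^{-j}$ followed by a
power $\tau^m$, and its index is then $m$.
\end{proof}

\subsubsection{A segment of polynomials}
The set $I:=\{a\in A:0<a_0<N\}$ is nonempty, since $d\neq N$. Choose $u,v\in A$
with $u_0=0$ and $v_0=N$ such that the line through $u$ and $v$ does not
contain $I$. This is possible. If a first choice fails, then $A$ has a point
off that line, necessarily with first coordinate $0$ or $N$. Substituting it
for $u$ or $v$ respectively gives a line that misses $I$.

For $a\in I$, put $\lambda_a:=a_0/N\in(0,1)$. The vectors
$(1-\lambda_a)u+\lambda_av-a$ have first coordinate $0$, and they are not all
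zero. So we can choose weights $w_a>0$ for which the vector
\[
\nu:=\sum_{a\in I}w_a\big((1-\lambda_a)u+\lambda_av-a\big)
\]
has $\nu_0=0$ and $\nu_l\neq0$ for some $l\geqslant1$. For
$0\leqslant t\leqslant1$, define
\begin{equation}\label{eq:psi}
\psi_t:=\sum_{a\in I}w_a\big((1-\lambda_a)z^u+\lambda_az^v-t\,z^a\big)\in\C^A,
\qquad f_t(x):=\psi_t(x,\one).
\end{equation}
We have $\psi_0=\alpha z^u+\alpha'z^v$ with $\alpha,\alpha'>0$. The constant
and leading coefficients of $f_t$ are $\alpha$ and $\alpha'$ for all $t$. We
take $\xi:=(\psi_0,\one)$ as base point of $X$, and the roots of
$f_0=\alpha+\alpha'x^N$ as base configuration.

\begin{lemma}\label{lem:rays}
If $x^N>0$ and $f_t(x)=0$ for some $t\in[0,1]$, then $t=1$ and $x=1$.
\end{lemma}

\begin{proof}
Put $r:=|x|$, so that $x^N=r^N$. By the weighted inequality of arithmetic and
geometric means, we have
\[
(1-\lambda_a)+\lambda_ax^N\ \geqslant\ r^{N\lambda_a}\ =\ r^{a_0}\ \geqslant\
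t\operatorname{Re}(x^{a_0})\qquad\text{for all }a\in I.
\]
Since $\operatorname{Re}f_t(x)=0$ and the weights are positive, all these
inequalities are equalities. The first gives $r=1$, hence $x^N=1$. The second
gives $t=1$ and $x^{a_0}=1$ for all $a\in I$. As $\gcd(\uA)=1$, we conclude
that $x=1$.
\end{proof}

\subsubsection{The collision}

\begin{lemma}\label{lem:twist}
The half twist $b$ belongs to $V_\xi$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\C^A\times T$ be the open set of pairs $(\psi,y)$ such that
$\psi(\cdot,y)$ has two roots $x_1,x_2$ in $D$, counted with multiplicity, and
one root in each of the $N-2$ sectors outside $D$. The functions
$s:=(x_1+x_2)/2$ and $\delta:=(x_1-x_2)^2$ are holomorphic on $\Omega$, and
$\Omega\cap X=\{\delta\neq0\}$.

The domain $D$ and the sectors are homeomorphic to the plane. So the
configurations with two points in $D$ and one in each remaining sector form a
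space whose fundamental group is infinite cyclic, generated by $b$. Along $b$,
the function $\delta$ winds once around $0$. It is therefore enough to find a
lasso at $\xi$, contained in $\Omega\cap X$, along which $\delta$ winds once.

The roots of $f_t$ vary continuously in $\Cs$ for $t\in[0,1]$. By Lemma
\ref{lem:rays}, they never meet a ray other than the positive real one. Hence
the whole segment $t\mapsto(\psi_t,\one)$, endpoint included, lies in $\Omega$.

At the point $z=(1,\one)$, the monomial $z^a$ has value $1$ and gradient $a$.
Thus $\psi_1$ has value $0$ and gradient $\nu$ there. Since $\nu_0=0$, the
number $1\in D$ is a multiple root of $f_1$. In other words, $x_1=x_2=1$ at
$(\psi_1,\one)$. For $y$ near $\one$, we can factor
\[
\psi_1(x,y)=\big((x-s)^2-\delta/4\big)\,h(x,y),
\]
where $h$ is holomorphic and $s,\delta$ are evaluated at $(\psi_1,y)$.
Differentiating with respect to $y_l$ at $(1,\one)$, we get
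\[
-\tfrac14\,h(1,\one)\,\frac{\partial\delta}{\partial y_l}(\psi_1,\one)
=\nu_l\neq0.
\]
Let $\gamma$ be the vertical loop over $\psi_1$ in which $y_l$ describes a
small circle around $1$ while the other $y_j$ equal $1$. By the last formula,
$\gamma$ lies in $\Omega\cap X$ and $\delta$ winds once along it.

The segment, followed by a radius of this circle, joins $\xi$ to $\gamma$ in
$\Omega$. By (F1), we can deform this path into a path $\eta$ avoiding
$\{\delta=0\}$. Then $\eta\gamma\eta^{-1}$ is the required lasso.
\end{proof}

\subsection{Proof of Theorem \ref{thm:braid}}
By Proposition \ref{prop:d}, we may assume that $d=1$. By Proposition
\ref{prop:lasso} and $(\ast)$, it suffices to show that
$V_\xi=\ind^{-1}(\vt\Z)$ at one point $\xi\in X$. Since $X$ is connected, every
vertical loop is part of a lasso at $\xi$, so Lemma \ref{lem:index} gives
$\ind(V_\xi)=\vt\Z$. It remains to prove that $\ker(\ind)\subset V_\xi$.

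If $N=1$, this kernel is trivial. If $N\geqslant2$, take $\xi$ as in Section
\ref{sec:twist}. The loop
\[
\theta\longmapsto\big(e^{i\theta}\alpha z^u+\alpha'z^v,\ \one\big),\qquad
0\leqslant\theta\leqslant2\pi,
\]
lies in $X$, is based at $\xi$, and has braid $\tau$. By $(\ast)$, the braid
$\tau$ normalises $V_\xi$. By Lemma \ref{lem:twist}, the group $V_\xi$ contains
$b$, hence all the conjugates $\tau^jb\tau^{-j}$. These generate $\ker(\ind)$
by Lemma \ref{lem:kernel}.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:galois}}
The permutation underlying a braid of $B^\star_{\cN,d}$ lies in $\sym_{\cN,d}$.
By Theorem \ref{thm:braid}, it is enough to prove the following: an element
$\sigma\in\sym_{\cN,d}$ underlies a braid of $B^\star_{\cN,d}$ of index $m$ if
and only if $\uind(\sigma)=e^{2\pi im/d}$.

Write $E=\{e_1,\ldots,e_n\}$, where $n=N/d$. A loop of $U_d$-invariant
configurations with permutation $\sigma$ is the same as a path from $(e_j)_j$
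to $(\sigma(e_j))_j$ in
\[
Y:=\{(x_1,\ldots,x_n)\in(\Cs)^n:\ x_1^d,\ldots,x_n^d\text{ are distinct}\}.
\]
Indeed, the other strands are obtained by multiplying by $U_d$. Let $\theta$ be
the total variation of $\arg(x_1\cdots x_n)$ along such a path. Then
$e^{i\theta}=\uind(\sigma)$. The product of all $N$ points is
$\pm(x_1\cdots x_n)^d$, so the index of the braid is $d\theta/2\pi$.

Conversely, any real $\theta$ with $e^{i\theta}=\uind(\sigma)$ is realised by a
path in $(\Cs)^n$ with the given endpoints. By (F1), it is also realised by a
path in $Y$. The claim follows.
\hfill$\square$

\subsection{Discussions: the Euclidean algorithm and genericity}

\begin{remark}
A single term of the sum \eqref{eq:psi} would not suffice. For
$\uA=\{0,2,3,6\}$, the roots of the trinomials with exponents $\{0,2,6\}$ and
$\{0,3,6\}$ collide in two and three pairs at a time. This is the difficulty
that the Euclidean algorithm of \cite{EL1} resolves. Here it is removed by
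giving every $a\in I$ a positive weight: the equality case in Lemma
\ref{lem:rays} then leaves only one collision.

The main theorem of \cite{EL1} follows as well. Given $\uA$ with $\gcd(\uA)=1$,
apply Theorem \ref{thm:braid} to $A=\uA\times\{0,1\}$, for which $\vt=1$. We
obtain that every braid in $\Cs$ is traced by a loop of polynomials with
exponents in $\uA$.
\end{remark}

\begin{remark}
Fact (F2) serves only to define $\sO$. For $k=1$ it can be avoided. Let $\sO$
be the set of $\vp\in(\Cs)^A$ for which $\sB$ is finite and has the largest
possible cardinality. The set $\sB$ is the zero set in $\Cs$ of the product of
$c_0c_N$ and the discriminant of $\vp$ in $x$. Its points persist under small
perturbations of $\vp$, and on $\sO$, by maximality, none splits and no new one
appears. So $\sO$ is open and constructible, hence Zariski-open, and the points
of $\sB$ move continuously over it. It follows that $X\to\C^A$ is locally
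trivial over $\sO$, and both theorems hold with this choice.
\end{remark}

\end{document}
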